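# A short proof of the width theorem for measures of finite Gaussian discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pigati proved that a measure with finite Gaussian discrepancy $\mathcal D$ and a flat blow-down is supported within distance $C\sqrt{\mathcal D}$ of a plane. This contains the main rigidity step in Preiss's rectifiability theorem. We give a short direct proof, based on Taylor's formula, the Hermite expansion of one bounded function, and the invertibility of a diagonally dominant matrix. The proof gives an explicit constant. We also show that the constant must depend on the dimensions.

## 1. Introduction

Fix integers $0\le m<n$. For a positive Radon measure $\mu$ on $\mathbb R^n$ with support $\Sigma$, set
$$G_R(x)=(4\pi R^2)^{-m/2}\int e^{-|z-x|^2/(4R^2)}\,d\mu(z),\qquad 
\mathcal D(\mu)=\limsup_{R\to\infty}R^2\sup_{x\in\Sigma}|G_R(x)-1|.$$
We say that $\mu$ has the *flat blow-down* $\mathcal H^m\llcorner V$, where $V$ is an $m$-plane, if the measures $\mu_j(E)=R_j^{-m}\mu(R_jE)$ converge weakly-$*$ to $\mathcal H^m\llcorner V$ for some sequence $R_j\to\infty$. The *width* of $\mu$ is
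$$w_V(\mu)=\inf_{c\in V^\perp}\,\sup_{x\in\Sigma}|\pi_{V^\perp}x-c|.$$

**Theorem 1** (Pigati [4, Theorems 1.1 and 1.4]). *If $\mathcal D(\mu)<\infty$ and $\mu$ has a flat blow-down $\mathcal H^m\llcorner V$, then*
$$w_V(\mu)^2\le C(m,n)\,\mathcal D(\mu).$$
*In particular, if $\mathcal D(\mu)=0$, then $\Sigma$ lies in a translate of $V$.*

### Previous work

A measure is *$m$-uniform* if $\mu(B_r(x))=\omega_mr^m$ for all $x\in\Sigma$ and $r>0$. Such measures have $\mathcal D(\mu)=0$, and for them the theorem is due to Preiss [5, Corollary 3.16]. His proof analyses Gaussian moments up to order four; see also the exposition [1].

The only proof of the general theorem known to me is Pigati's. It has four stages.

1. An anisotropic blow-down produces a Young measure.
2. When $\mathcal D(\mu)=0$, this Young measure is shown to come from a sphere-valued $H^1_{\rm loc}$ map with a sharp energy bound.
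3. That map is shown to vanish, using a second blow-down, Rellich's theorem, and the equality case of a convexity inequality along the heat flow.
4. The width estimate follows from a further compactness argument over a sequence of such Young measures.

This gives no value for $C(m,n)$. An example in [4] shows that $C(m,n)\ge8$ for $m\ge2$.

### What is new

One of the several properties of Pigati's limiting map is a correlation identity between two scales. We show that this identity *alone* is impossible, *even approximately*, for a function that is *merely bounded and measurable* (Lemma 2). We can therefore apply it directly to a mollified height function of $\mu$.

This removes all four stages above. Apart from the blow-down in the hypothesis, no limit of measures is taken, and the case $\mathcal D(\mu)=0$ needs no separate treatment. The complete proof occupies Sections 2 and 3. The only result it quotes is Mehler's formula.

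Section 4 contains two further new facts, which are not needed for Theorem 1. For $m\ge1$ one can take $C(m,n)=(18m)^{6m(n-m)+5}$. On the other hand, $C(m,n)\ge m-2$ when $n\ge m(m+3)/2$.

### What is borrowed

Step 1 of Section 3 is the argument of [4, Lemmas 2.2 and 2.3], which goes back to Preiss. The use of the heat flow on $V$ and the interpolation from a net also come from [4], although we obtain the net differently. The proof of [4, Lemma 3.1], like that of Lemma 2, uses that linear maps form a finite-dimensional space and that quadratic polynomials are unbounded. No result of [4] or [5] is assumed.

## 2. A correlation that bounded functions cannot have

On $\mathbb R^m$ let $k_t(y)=(4\pi t)^{-m/2}e^{-|y|^2/(4t)}$ and $P_tf=k_t*f$, so that $P_sP_t=P_{s+t}$.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^m$. The space $L^2(\gamma;\mathbb R^\ell)$ is the orthogonal sum of the Hermite spaces $\mathcal C_0,\mathcal C_1,\dots$, where $\mathcal C_i$ consists of the polynomial maps of degree at most $i$ that are orthogonal to those of lower degree. Write $f_i$ for the component of $f$ in $\mathcal C_i$. *Mehler's formula* (see [2, Chapter 4] or [3, §11.2]) states that, for independent $X,X'$ with law $\gamma$ and $0\le\lambda\le1$,
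$$\mathbb E\Big[f(X)\cdot g\big(\lambda X+\sqrt{1-\lambda^2}\,X'\big)\Big]=\sum_{i\ge0}\lambda^i\langle f_i,g_i\rangle .\tag{1}$$

**Lemma 2.** *For $m,\ell\ge1$ there is $\varepsilon_0=\varepsilon_0(m,\ell)>0$ such that no measurable $h:\mathbb R^m\to\mathbb R^\ell$ with $|h|\le1$ satisfies*
$$\Big|P_s(h\cdot P_th)(0)-\frac{s}{s+t}\Big|\le\varepsilon_0\quad\text{for all sufficiently large }s,t.\tag{2}$$

The idea is that (2) asks a sum of the form (1) to equal $\lambda^2$. For a bounded function the quadratic term falls short. The linear term must make up the deficit at every pair of scales, and $\mathcal C_1$ has too few dimensions for this.

*Proof.* A nonzero $Q\in\mathcal C_2$ is unbounded. Hence $|Q|$ is not constant, and $\|Q\|_1<\|Q\|_2$, with norms taken with respect to $\gamma$. Since $\mathcal C_2$ is finite-dimensional, there is $\eta\in(0,\frac16)$ such that
$$\|Q\|_1^2\le(1-6\eta)\|Q\|_2^2\quad\text{for all }Q\in\mathcal C_2.\tag{3}$$
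Put $N=\dim\mathcal C_1=m\ell$ and $\varepsilon_0=\frac13\eta^{6N+3}$. Suppose that $h$ satisfies (2).

Let $a_s,L_s,Q_s$ be the components of $h(\sqrt{2s}\,\cdot)$ in $\mathcal C_0,\mathcal C_1,\mathcal C_2$. Put $T=s+t$ and $\lambda=\sqrt{s/T}$. Then $P_s(h\cdot P_th)(0)$ is the left side of (1) for $f=h(\sqrt{2s}\,\cdot)$ and $g=h(\sqrt{2T}\,\cdot)$. By Cauchy–Schwarz, the terms with $i\ge3$ contribute at most $\lambda^3$ in absolute value. So, for large $s$ and all $T\ge2s$,
$$\big|a_s\cdot a_T+\lambda\langle L_s,L_T\rangle+\lambda^2\langle Q_s,Q_T\rangle-\lambda^2\big|\le\varepsilon_0+\lambda^3.\tag{4}$$

*Degree 0.* Let $a$ be a limit point of the bounded family $a_s$ as $s\to\infty$. In (4), send first $T$ and then $s$ to infinity along a sequence realizing this limit. We get $|a|^2\le\varepsilon_0$. Hence $|a_s|^2\le2\varepsilon_0$ for all large $s$.

*Degree 2.* Since $|h|\le1$, we have $\|Q_s\|_2^2=\langle h(\sqrt{2s}\,\cdot),Q_s\rangle\le\|Q_s\|_1$. By (3), $\|Q_s\|_2^2\le1-6\eta$.

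*Degree 1.* Let $s$ be large and $\eta^{3N+1}\le\lambda\le\eta$. Then (4) and the two bounds just proved give
$$\big|\lambda\langle L_s,L_T\rangle-\lambda^2\big|\le(1-6\eta)\lambda^2+\lambda^3+3\varepsilon_0\le(1-4\eta)\lambda^2,$$
and so $4\eta\lambda\le\langle L_s,L_T\rangle\le2\lambda$. Fix a large $s$ and put $\Lambda_i=L_{s\eta^{-2i}}$ for $i\ge0$. We have shown that
$$4\eta\cdot\eta^{|i-j|}\le\langle\Lambda_i,\Lambda_j\rangle\le2\eta^{|i-j|}\quad\text{whenever }1\le|i-j|\le3N+1.$$

Consider the $(N+1)\times(N+1)$ matrix
$$\big(\langle\Lambda_{3i},\Lambda_{3j+1}\rangle\big)_{0\le i,j\le N}.$$
Its diagonal entries are at least $4\eta^2$. For fixed $i$, the numbers $|3j+1-3i|$ with $j\ne i$ are distinct integers in $[2,3N+1]$. So the off-diagonal entries of each row are positive, with sum less than $2\eta^2/(1-\eta)<4\eta^2$. The matrix is strictly diagonally dominant, hence invertible. But its rank is at most $\dim\mathcal C_1=N$, a contradiction. ∎

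## 3. Proof of Theorem 1

Write $D=\mathcal D(\mu)$.

If $m=0$, then $G_R\uparrow\mu(\mathbb R^n)$, so $\mu$ is a probability measure. Fatou's lemma applied to $4R^2(1-G_R(x))$ gives $\int|z-x|^2d\mu(z)\le4D$ for $x\in\Sigma$. Thus $\Sigma$ lies within $2\sqrt D$ of the barycentre of $\mu$, and we are done.

Now let $m\ge1$. Translating $\mu$ changes neither $D$, nor the width, nor the blow-down, so we assume $0\in\Sigma$. For large $R$ we have $G_R\le2$ on $\Sigma$. Any ball meeting $\Sigma$ lies in a ball of twice the radius centred on $\Sigma$. Therefore
$$\mu(B_r(x))\le Kr^m\quad\text{for all }x\in\mathbb R^n,\ r\ge1,\tag{5}$$
with $K$ depending on $\mu$.

### Step 1. The support is close to a cylinder

By (5), the functions
$$F_j(y)=G_{R_j}(R_jy)=(4\pi)^{-m/2}\int e^{-|z-y|^2/4}\,d\mu_j(z)$$
converge to $e^{-\operatorname{dist}(y,V)^2/4}$ locally uniformly, together with all derivatives. Since $F_j(0)\to1$, the plane $V$ contains $0$. For fixed $x$, Taylor's formula for $F_j(x/R_j)$ gives
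$$4R_j^2\big(G_{R_j}(x)-G_{R_j}(0)\big)=2b_j\cdot x-|\pi_{V^\perp}x|^2+o(1)\qquad(j\to\infty),$$
where
$$b_j=2R_j\nabla F_j(0)=(4\pi R_j^2)^{-m/2}\int z\,e^{-|z|^2/(4R_j^2)}\,d\mu(z).$$

If $x\in\Sigma$, the left side is at most $8D+o(1)$ in absolute value, so $b_j\cdot x$ is bounded in $j$. As $b_j\in\operatorname{span}\Sigma$, the sequence $b_j$ is bounded. Passing to a subsequence, we have $b_j\to b$ and
$$\big||\pi_{V^\perp}x|^2-2b\cdot x\big|\le8D\quad\text{for }x\in\Sigma.$$
In particular $b\cdot x\ge-4D$ on $\Sigma$. Blowing down gives $b\cdot x\ge0$ on $V$, so $b\in V^\perp$.

From now on write points as $x=p+b+v$, and likewise $x'=p'+b+v'$, with $p,p'\in V\cong\mathbb R^m$ and $v,v'\in V^\perp$. With $M=(|b|^2+8D)^{1/2}$, the last display becomes
$$M^2-16D\le|v|^2\le M^2\quad\text{on }\Sigma.\tag{6}$$
Thus $w_V(\mu)\le M$, and it suffices to prove that $M^2\le CD$.

### Step 2. The projected density is $1+O(1/t)$

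For $y\in V$, define the mollified density and height
$$u_t(y)=\int k_t(y-p)\,d\mu(x),\qquad H_t(y)=\int k_t(y-p)\,v\,d\mu(x).$$
Then $P_su_t=u_{s+t}$, $P_sH_t=H_{s+t}$ and $|H_t|\le Mu_t$.

Let $\|\cdot\|$ denote the supremum norm on $V$. In the rest of this section, $O(\cdot)$ and $o(\cdot)$ refer to $t\to\infty$. They may depend on $\mu$, but are uniform in the space variables.

By (5) and (6), $\sup_{t\ge1}\|u_t\|<\infty$. Since $|\nabla^ik_t|\le C_mt^{-i/2}k_{2t}$ for $i=1,2$, it follows that
$$\|\nabla H_t\|=O(t^{-1/2}),\qquad\|\nabla^2u_t\|=O(1/t).\tag{7}$$
For $x\in\Sigma$ we have
$$G_{\sqrt t}(x)=\int k_t(p-p')\,e^{-|v-v'|^2/(4t)}\,d\mu(x'),\tag{8}$$
and the exponential factor is $1+O(1/t)$ by (6). Hence
$$u_t=1+O(1/t)\quad\text{on }S:=\pi_V\Sigma.\tag{9}$$
The set $S$ is closed, by (6). We claim that (9) holds on all of $V$:
$$\|u_t-1\|=O(1/t).\tag{10}$$

We first show that $S$ has no large holes. Let $p\in S$ and $\tau=\sqrt t$. Writing out one factor $u_\tau$ gives
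$$P_t(u_\tau^2)(p)=\iint k_t(p-p'-z)\,u_\tau(p'+z)\,k_\tau(z)\,dz\,d\mu(x').$$
By the bound on $\nabla k_t$,
$$\int|k_t(p-p'-z)-k_t(p-p')|\,d\mu(x')=O(|z|/\sqrt t).$$
So deleting $z$ from the argument of $k_t$ costs $O(\sqrt{\tau/t})=o(1)$. By (9),
$$P_t(u_\tau^2)(p)=\int k_t(p-p')\,u_{2\tau}(p')\,d\mu(x')+o(1)=1+o(1).$$
Also $P_tu_\tau(p)=u_{t+\tau}(p)=1+o(1)$. Therefore
$$P_t\big((u_\tau-1)^2\big)(p)=o(1)\quad\text{uniformly in }p\in S.\tag{11}$$

Suppose now that $y\in V$ and $p\in S$ satisfy $\operatorname{dist}(y,S)=|y-p|=\sqrt t$, with $t$ large. On the ball $B_{\sqrt t/2}(y)\subset V$ we have $u_\tau\le2^{m/2}e^{-t/(32\tau)}u_{2\tau}\le\frac12$. By scaling, the integral of $k_t(p-\cdot)$ over this ball is a positive constant depending only on $m$. This contradicts (11). Hence $\delta:=\sup_{y\in V}\operatorname{dist}(y,S)$ is finite.

Finally, let $f=u_t-1$. Taylor's formula on segments of length $4\delta$ gives $4\delta\|\nabla f\|\le2\|f\|+8\delta^2\|\nabla^2f\|$. Thus
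$$\|f\|\le\sup_S|f|+\delta\|\nabla f\|\le\sup_S|f|+\tfrac12\|f\|+2\delta^2\|\nabla^2f\|,$$
and (10) follows from (7) and (9).

### Step 3. The correlation of the mollified height

Put
$$W_t=M^2-2t(u_t-1).$$
By (10) and the identity $u_t-1=P_{t/2}(u_{t/2}-1)$, we have $\|W_t\|=O(1)$ and $\|\nabla W_t\|=O(t^{-1/2})$. The relation $P_su_t=u_{s+t}$ becomes
$$P_sW_t=\frac{s}{s+t}\,M^2+\frac{t}{s+t}\,W_{s+t}.\tag{12}$$

Expand the exponential in (8) to first order. For $x\in\Sigma$ this gives
$$2t\big(G_{\sqrt t}(x)-1\big)=2t\big(u_t(p)-1\big)-\int k_t(p-p')\frac{|v|^2+|v'|^2}{2}\,d\mu(x')+v\cdot H_t(p)+O(1/t).$$
The left side is at most $2D+o(1)$ in absolute value. By (6) and (9), the integral is within $16D+o(1)$ of $M^2$. Hence
$$|v\cdot H_t(p)-W_t(p)|\le18D+o(1)\quad\text{for }x\in\Sigma.$$

By the gradient bounds, we may replace $p$ here by any $y\in V$ at the cost of an error $O(|y-p|/\sqrt t)$. Do so, and integrate against $k_\tau(y-p)\,d\mu(x)$, where now $\tau\ge1$ is fixed. Since $|z|k_\tau(z)\le C_m\sqrt\tau\,k_{2\tau}(z)$, we obtain
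$$\limsup_{t\to\infty}\|H_\tau\cdot H_t-u_\tau W_t\|\le18D\,\|u_\tau\|.\tag{13}$$

Let $h=H_\tau/\|u_\tau\|$. Then $|h|\le M$, and $\|u_\tau\|\,P_th=P_\tau H_t=H_t+o(1)$ by (7). We will take $\tau=R_j^2$ with $j$ large. Along this sequence, $\|u_\tau-1\|\to0$ by (10). Moreover, since $e^{-|\pi_{V^\perp}x|^2/(4\tau)}=1+O(1/\tau)$ on $\Sigma$,
$$H_\tau(0)=\pi_{V^\perp}b_j-G_{R_j}(0)\,b+O(1/\tau)\longrightarrow0.$$

Let $\varepsilon>18D$. As $H_t$ and $W_t$ are uniformly bounded, we can fix $j$ so large that (13) gives
$$\|h\cdot P_th-W_t\|\le\varepsilon\quad\text{and}\quad|W_t(0)|\le\varepsilon\qquad\text{for all large }t.$$
(The second bound comes from evaluating (13) at $y=0$.) Apply $P_s$ to the first bound, evaluate at $0$, and use (12) and the second bound. This yields
$$\Big|P_s(h\cdot P_th)(0)-\frac{s}{s+t}\,M^2\Big|\le2\varepsilon\qquad\text{for all }s>0\text{ and all large }t.$$

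If $M=0$ there is nothing to prove. Otherwise Lemma 2, applied to $h/M:V\to V^\perp$, shows that $2\varepsilon>\varepsilon_0M^2$. Letting $\varepsilon\downarrow18D$, we conclude that
$$w_V(\mu)^2\le M^2\le\frac{36}{\varepsilon_0(m,n-m)}\,D.\qquad∎$$

## 4. Complements

### Uniform measures

**Corollary 3** (Preiss). *An $m$-uniform measure with a flat blow-down is the restriction of $\mathcal H^m$ to an $m$-plane.*

*Proof.* Uniformity gives $G_R=1$ on $\Sigma$, so $\Sigma$ lies in an $m$-plane by Theorem 1. Differentiation of measures in that plane gives $\mu=\mathcal H^m\llcorner\Sigma$. Then $\mathcal H^m(\Sigma\cap B_r(x))=\omega_mr^m$ for $x\in\Sigma$ and all $r$, so $\Sigma$ has full measure in the plane. ∎

The passage from Corollary 3 to Preiss's rectifiability theorem is classical and is unchanged; see [1] or [4, Section 4].

### The size of the constant

**Proposition 4.** *For $m\ge1$, Theorem 1 holds with $C(m,n)=(18m)^{6m(n-m)+5}$.*

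*Proof.* The proof above gives $C=108\,\eta^{-6m(n-m)-3}$, so it suffices to verify (3) with $\eta=1/(18m)$.

Let $Q\in\mathcal C_2$ with $\|Q\|_2=1$. Each coordinate of $Q$ has the form $y\cdot By-\operatorname{tr}B$ with $B$ symmetric, and has squared norm $2\operatorname{tr}(B^2)\ge\frac2m(\operatorname{tr}B)^2$. Hence $|Q(0)|^2\le m/2$. With $\alpha=1/(2m)$, we also have
$$Q\big(y/\sqrt{1+\alpha}\big)=\frac{Q(y)+\alpha Q(0)}{1+\alpha}.$$
Since $Q$ has mean zero, Cauchy–Schwarz and a change of variables give
$$\|Q\|_1^2\le\int e^{\alpha|y|^2/2}\,d\gamma\int e^{-\alpha|y|^2/2}|Q|^2\,d\gamma
=\frac{1+\alpha^2|Q(0)|^2}{(1-\alpha^2)^{m/2}(1+\alpha)^2}
\le\frac{1+\alpha/4}{(1-\alpha/2)(1+\alpha)^2}.$$
As $\alpha\le\frac12$, the last quantity is at most $\frac1{1+\alpha}\le1-\frac1{3m}$. ∎

**Proposition 5.** *If $m\ge3$ and $n\ge m(m+3)/2$, then any constant valid in Theorem 1 is at least $m-2$.*

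*Proof.* Let $V=\mathbb R^m$. Identify a subspace of $V^\perp$ with the symmetric $m\times m$ matrices under the Hilbert–Schmidt norm. Put $\phi(p)=p\otimes p/|p|^2$ for $p\neq0$, and let $\mu$ be the image of $\big(1+(m-2)|p|^{-2}\big)\,dp$ under $p\mapsto(p,\phi(p))$. Its blow-down is $\mathcal H^m\llcorner V$. Since $|\phi(e_1)-\phi(e_2)|^2=2$, we have $w_V(\mu)^2\ge\frac12$.

Fix $p\ne0$. Let $Y=p+\sqrt{2t}\,X$, where $X$ has law $\gamma$, and let $Y'$ be the component of $Y$ orthogonal to $p$. Then $|\phi(Y)-\phi(p)|^2=2|Y'|^2/|Y|^2$, and
$$\mathbb E|Y|^{-2}=\int_0^\infty\mathbb E\,e^{-\sigma|Y|^2}\,d\sigma\le\int_0^\infty(1+4\sigma t)^{-m/2}\,d\sigma=\frac1{2t(m-2)}.$$
Therefore, uniformly in $p$,
$$\begin{aligned}
G_{\sqrt t}(p,\phi(p))&=\mathbb E\Big[\Big(1+\frac{m-2}{|Y|^2}\Big)e^{-|Y'|^2/(2t|Y|^2)}\Big]\\
&=1+\mathbb E\,\frac{m-2-|Y'|^2/(2t)}{|Y|^2}+O(t^{-2})\\
&=1+\mathbb E\,\frac{2|Y'|^2/|Y|^2-1}{|Y|^2}+O(t^{-2}).
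\end{aligned}$$
The last step is Gaussian integration by parts in $Y'\in\mathbb R^{m-1}$, applied to the field $Y'/|Y|^2$. The final expectation is at most $\mathbb E|Y|^{-2}$ in absolute value. By continuity this bound extends to all of $\Sigma$, so $\mathcal D(\mu)\le\frac1{2(m-2)}$. Comparing with $w_V(\mu)^2\ge\frac12$ proves the claim. ∎
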